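\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Effective cones of strata of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

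\begin{document}

\begin{abstract}
We show that the pseudo-effective cone of every compactified stratum of abelian differentials with at least three labelled zeros has a circular section, and that in every stratum of genus $g\geq 2$ the components of the horizontal boundary divisor are rigid and extremal.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 2$ and let $\kappa=(k_1,\dots,k_n)$ be a partition of $2g-2$ into positive integers. The stratum $\HH(\kappa)$ parametrises holomorphic differentials on smooth genus $g$ curves whose zeros have orders $\kappa$. Labelling the zeros and forgetting the scale gives
\[
\PPP(\kappa)=\Bigl\{[C,p_1,\dots,p_n]\in\Mgn \ \Big|\ \sum k_ip_i\sim K_C\Bigr\},
\]
of dimension $2g-2+n$. The connected components of the strata were found by Kontsevich and Zorich \cite{KZ}. Each is compactified by the multi-scale differentials of Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}. The coarse space is normal and $\QQ$-factorial, maps to $\Mgnb$, and is projective by Chen, Costantini and M\"oller \cite{CCM}. We call it a \emph{compactified stratum}.

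Strata have mostly entered birational geometry as a source of divisors on other spaces. For $n=g-2$ they give divisors $D_\kappa$ in $\Mgb$. Mullane \cite{M1} computed their classes and asked about their birational significance. Following the genus one results of Chen and Coskun \cite{CC}, he then used strata to show that the pseudo-effective cone of $\Mgnb$ is not polyhedral for $n\geq g+1$ \cite{M2}, and later extended this to $n\geq 2$ \cite{M3}.

Much less is known about the cones of the strata themselves. The boundary of a compactified stratum consists of the vertical divisors and the horizontal divisor $D_h$, along which the differential has simple poles at a node. Chen, Devkota, Grushevsky and M\"oller \cite{CDGM} proved that the vertical divisors are extremal, and left open whether $D_h$ is extremal in the pseudo-effective cone. Teichm\"uller curves, the usual test curves in the subject, always meet $D_h$.

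We show that these cones are not polyhedral as soon as $n\geq3$, and we answer the question on $D_h$. For $i\neq j$ put
\[
\Theta_{ij}=\psi_i+\psi_j-\sum\delta,
\]
where $\delta$ runs over the boundary divisors of $\Mgnb$ whose node separates $p_i$ from $p_j$.

\begin{theorem}\label{thm:round}
Let $X$ be any compactified stratum with $n\geq 3$ zeros. For $x,y,z\in\RR$, the class $x\Theta_{12}+y\Theta_{13}+z\Theta_{23}$ is pseudo-effective on $X$ if and only if
\[
x+y+z\geq 0\qquad\text{and}\qquad xy+yz+zx\geq 0.
\]
The cone $\Eff(X)$ has uncountably many extremal rays, the effective cone of $X$ is not closed, and $X$ is not a Mori dream space.
\end{theorem}

This includes the strata that define $D_\kappa$ for every $g\geq5$.

\begin{theorem}\label{thm:horizontal}
Let $X$ be any compactified stratum. The prime divisors of $X$ that parametrise curves with a non-separating node have linearly independent classes and span a face of $\Eff(X)$. Every effective combination of them is rigid. In particular, every irreducible component of $D_h$ is rigid and spans an extremal ray of $\Eff(X)$.
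\end{theorem}

Both results follow from statements about arbitrary families of curves with enough moduli, Theorems \ref{thm:A} and \ref{thm:B}. The first of these also covers meromorphic strata.

We use the method of test curves, but our test curves are numerical classes divisible by the top Hodge class $\lambda_g$. This class is positive and vanishes on curves with a non-separating node. We need to know when its products with other positive classes are non-zero, and we decide this pointwise with differential forms. The pointwise study of $\lambda_g$ goes back to Keel and Sadun \cite{KS}. Multiplying theta classes by $\lambda_g$ to remove their boundary corrections is familiar from Buryak's work on double ramification cycles \cite{Bu}. Our comparison of Betti forms with intersection numbers follows an idea of Dimitrov, Gao and Habegger \cite{DGH}, and the rank of these forms comes from a theorem of Gao \cite{Gao}.

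\section{Preliminaries}

\subsection{Divisor theory}\label{sec:setup}
We work over $\CC$. Unless stated otherwise, $X$ is any normal $\QQ$-factorial projective variety of dimension $d$ with a morphism to the coarse space of $\Mgnb$ whose image meets $\Mgn$. We write $m(X)$ for the dimension of its image in $\Mgb$, and $\Delta_0$ for the locus of curves with a non-separating node.

The pseudo-effective cone $\Eff(X)\subset N^1(X)_\RR$ is the closure of the cone spanned by effective divisors. A subcone $F$ is a \emph{face} if $\alpha+\alpha'\in F$ with $\alpha,\alpha'\in\Eff(X)$ implies $\alpha,\alpha'\in F$. We call an effective $\RR$-divisor \emph{rigid} if no other effective $\RR$-divisor is numerically equivalent to it.

Fix a generically finite surjection $\pi\colon Y\to X$ such that $Y$ is smooth and projective and carries a family of stable pointed curves inducing the given map. A class on $X$ is pseudo-effective if and only if its pullback is, and $\pi_*\pi^*$ is multiplication by $\deg\pi$. Let $Y^c\subset Y$ be the complement of the preimage of $\Delta_0$, and use the same notation for other bases. Fix an ample divisor $H$ on $Y$ and a K\"ahler form $\omega_H$ in its class. We normalise $dd^c$ so that $dd^c\log|f|^2$ is the divisor of $f$.

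We use three facts about closed positive $(1,1)$-currents on $Y$.
\begin{enumerate}
\item[(C1)] Every pseudo-effective class contains such a current.
\item[(C2)] Such a current supported on a proper closed algebraic subset is an effective $\RR$-divisor.
\item[(C3)] Such a current with class in $N^1(Y)_\RR$ is a weak limit of effective $\RR$-divisors.
\end{enumerate}
The first two are standard, and the third is due to Demailly \cite{Dem}.

\subsection{The top Hodge class}
Let $Z$ be a smooth projective variety carrying a family of stable curves of genus $g$. Let $\EE$ be the Hodge bundle and $\lambda_g=c_g(\EE)\in H^{2g}(Z,\RR)$. Over $Z^c$ the Jacobians form an abelian scheme, and we denote by $c_g$ the top Chern form of the Hodge metric.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[(a)] If $\gamma\in H^*(Z,\RR)$ restricts to zero on $Z^c$, then $\lambda_g\gamma=0$.
\item[(b)] For every smooth closed form $\gamma$ on $Z$ of complementary degree,
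$\lambda_g\cdot[\gamma]=\int_{Z^c}c_g\wedge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $Z^c$ is empty. After a generically finite base change we can choose a branch at a non-separating node. The residue there is a surjection $\EE\to\OO$, so $\lambda_g=0$.

In general, a class vanishing on $Z^c$ is a sum of Gysin images from resolutions of the components of $Z\setminus Z^c$ \cite[Corollaire 8.2.8]{Del}. So (a) follows from the first case and the projection formula.

For (b), blow up so that $Z\setminus Z^c$ has normal crossings. The local monodromies are unipotent and $\EE$ is the canonical extension of the Hodge bundle on $Z^c$. In this situation the Chern forms of the Hodge metric define currents that represent the Chern classes of the extension \cite[Corollary 5.23]{CKS}, \cite[\S5]{Ko}.
\end{proof}

Take an orthonormal basis $\phi_1,\dots,\phi_g$ of the fibre of $\EE$ at a point of $Z^c$. The derivative of the period map is a symmetric matrix $(\tau_{jk})$ of $(1,0)$-covectors. By Griffiths' curvature formula, $c_g$ is a positive multiple of $\det(iR)$, where $R_{jl}=\sum_k\tau_{jk}\wedge\overline{\tau_{lk}}$. Put $\tau_j(w)=\sum_k\tau_{jk}w_k$ and let $\mu$ be the standard Gaussian measure on $\CC^g$. Then
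\begin{equation}\label{eq:gauss}
\det(iR)=\int_{\CC^g}\ \bigwedge_{j=1}^g i\,\tau_j(w)\wedge\overline{\tau_j(w)}\ d\mu(w).
\end{equation}
Indeed, Wick's formula writes the integral as a sum over permutations $\sigma$ that pair $\tau_j$ with $\overline{\tau}_{\sigma(j)}$. Reordering the anticommuting factors $\overline{\tau}_l$ turns the term for $\sigma$ into $\mathrm{sgn}(\sigma)\prod_j iR_{j\sigma(j)}$. In particular, any top degree product of $c_g$ with semipositive $(1,1)$-forms is non-negative.

Now let $y\in Y$ correspond to a smooth curve $C$, and let $\rho\colon H^0(K_C^2)\to T_y^*Y$ be the codifferential of the map to $\Mg$. Up to a constant, $\tau_{jk}=\rho(\phi_j\phi_k)$. For $\phi=\sum w_k\phi_k$ the covectors $\tau_j(w)$ therefore span
\[
V_\phi=\rho\bigl(\phi\cdot H^0(K_C)\bigr).
\]
So \eqref{eq:gauss} gives the following criterion for covectors $\xi_1,\dots,\xi_r$ at $y$. If $V_\phi+\langle\xi_1,\dots,\xi_r\rangle$ has dimension $g+r$ for some $\phi$, then
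\begin{equation}\label{eq:strict}
c_g\wedge\bigwedge_{j=1}^r i\,\xi_j\wedge\overline{\xi}_j\wedge\omega_H^{d-g-r}>0\quad\text{at }y.
\end{equation}

Let $U\subset Y$ be the Zariski open set where the curve is smooth and $\rho$ has rank at least $2g-1$. It is non-empty when $m(X)\geq 2g-1$.

\begin{lemma}\label{lem:generic}
Let $y\in U$ and $0\neq\xi\in T_y^*Y$. Then $\dim(V_\phi+\CC\xi)=g+1$ for general $\phi\in H^0(K_C)$.
\end{lemma}

\begin{proof}
The kernel of $\rho$ has dimension at most $g-2$, so $M=\rho^{-1}(\CC\xi)$ has dimension at most $g-1$. The addition map $|K_C|\times|K_C|\to|2K_C|$ has finite fibres. Hence the preimage of $\PP M$ has dimension at most $g-2$ and does not dominate the first factor. Thus $\phi\cdot H^0(K_C)\cap M=0$ for general $\phi$, which is the claim.
\end{proof}

\subsection{Theta classes}
Let $\Lambda=\{a\in\ZZ^n\mid\sum a_i=0\}$. For $a\in\Lambda_\RR$ put $a_I=\sum_{i\in I}a_i$ and
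\[
\Theta_a=\sum_{i=1}^n a_i^2\psi_i-\sum a_I^2\,\delta_{h,I}.
\]
Here each separating boundary divisor of $\Mgnb$ appears once, and $\delta_{h,I}$ has a side of genus $h$ carrying the markings $I$. We use the same symbol for the pullbacks to $X$ and $Y$.

Let $J\to Y^c$ be the relative Jacobian. For $a\in\Lambda$ the divisor $\sum a_ip_i$ defines a section $s_a$ of $J$. Let $\LL$ be the pullback of the Poincar\'e bundle along the graph of the principal polarisation. It is relatively globally generated and satisfies $[N]^*\LL\cong\LL^{N^2}$. By \cite{Hain,GZ} we have $c_1(s_a^*\LL)=\Theta_a$ on $Y^c$. Replacing $H$ by a multiple, we assume that $\LL\otimes\OO(H)$ is globally generated on $J$.

The \emph{Betti form} $\theta$ is the curvature of the canonical metric on $\LL$; see \cite[\S2]{DGH}. It is smooth, semipositive of rank $g$, and positive on the fibres. Its kernel is tangent to the \emph{Betti foliation}, along whose leaves the real coordinates with respect to the period lattice are constant. Put $\theta_a=s_a^*\theta$.

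\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[(a)] For $a\in\Lambda_\RR$ the class $\Theta_a$ is pseudo-effective on $Y$, and $\lambda_g\Theta_a^{g+1}=0$.
\item[(b)] Let $Z\subset Y$ be an irreducible subvariety of dimension $g+r+t$ and let $a^1,\dots,a^r\in\Lambda$. Then
\[
\lambda_g\Theta_{a^1}\cdots\Theta_{a^r}H^t\cdot Z\ \geq\ \int_{Z\cap Y^c}c_g\wedge\theta_{a^1}\wedge\dots\wedge\theta_{a^r}\wedge\omega_H^t\ \geq\ 0.
\]
The left side is also non-negative for $a^1,\dots,a^r\in\Lambda_\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity and continuity it suffices to treat integral vectors.

(a) On the universal curve let $D_a$ be the sum of the sections with weights $a_i$ and of the divisors $a_IE_{h,I}$, where $E_{h,I}$ is the side over $\delta_{h,I}$ that carries $I$. It has degree zero on both sides of each separating node, so the pushforward of $D_a^2$ is $-\Theta_a$. Over a complete curve in $Y$ with smooth general fibre, the Hodge index theorem gives $D_a^2\leq0$. Hence $\Theta_a$ is non-negative on all covering families of curves, and it is pseudo-effective by \cite{BDPP}. As $\theta^{g+1}=0$, the class $\Theta_a^{g+1}$ vanishes on $Y^c$, and Lemma \ref{lem:lambda}(a) applies.

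(b) If $Z$ misses $Y^c$, both sides are zero. Otherwise let $f\colon J\to\PP^M$ be given by sections generating $\LL\otimes\OO(H)$. For $N\geq1$ put $f_j=f\circ[N]\circ s_{a^j}$. Choose a resolution $Z'$ of $Z$ on which all the $f_j$ extend to morphisms. The class of the pulled back Fubini--Study form $f_j^*\omega_{FS}$ agrees with $N^2\Theta_{a^j}+H$ on $(Z')^c$. So both parts of Lemma \ref{lem:lambda} together give
\begin{equation}\label{eq:N}
\lambda_g\prod_{j=1}^r\bigl(\Theta_{a^j}+N^{-2}H\bigr)H^t\cdot Z=\int_{Z\cap Y^c}c_g\wedge\bigwedge_{j=1}^r N^{-2}f_j^*\omega_{FS}\wedge\omega_H^t .
\end{equation}
The integrand is non-negative by \eqref{eq:gauss}.

Write $f^*\omega_{FS}=\theta+\omega_H+dd^cu$ with $u$ smooth on $J$. Since $[N]^*\theta=N^2\theta$,
\[
N^{-2}f_j^*\omega_{FS}=\theta_{a^j}+N^{-2}\omega_H+N^{-2}dd^c\bigl(u\circ[N]\circ s_{a^j}\bigr).
\]
The map $J\to Y^c$ is proper, so $u$ is bounded over compact subsets of $Y^c$. Hence these semipositive forms have local potentials that converge locally uniformly to potentials of $\theta_{a^j}$. By \cite{BT} their wedge products converge weakly on the smooth locus of $Z\cap Y^c$. The right side of \eqref{eq:N} does not increase when we insert a cut-off function $0\leq\chi\leq1$ with compact support in that locus. Let $N\to\infty$, and then let $\chi$ increase to $1$.
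\end{proof}

\subsection{The rank of the Betti form}\label{sec:betti}
Let $W\subset\Lambda$ be a sublattice of rank two with basis $e,f$. Let $\iota$ be the map on $Y^c$ that records the moduli of the polarised Jacobian together with the two points $s_e,s_f$. We call $W$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $s_a$ is not a torsion section for any non-zero $a\in W$, and
\item[(ii)] the image of $\iota$ has dimension at least $2g+1$.
\end{enumerate}

We need two known results. The first is due to Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}. If the very general Jacobian on an irreducible subvariety of $\Mg$ has endomorphism ring larger than $\ZZ$, then that subvariety has dimension at most $2g-2$.

The second is Gao's formula \cite[Theorem 1.1]{Gao}, which we state for a section $s$ of an abelian scheme $\mathcal A\to S$. Assume that the multiples of $s$ are Zariski dense, and that every abelian subvariety of the geometric generic fibre comes from an abelian subscheme. Then the maximal rank of the pullback of the Betti form by $s$, as a Hermitian form, is
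\begin{equation}\label{eq:gao}
\min_{\mathcal B}\ \bigl(\dim(\mathcal B/S)+d_{\mathcal B}\bigr).
\end{equation}
Here $\mathcal B$ runs over the abelian subschemes. The number $d_{\mathcal B}$ is the dimension of the image of $S$ in the universal abelian variety under the map given by $\mathcal A/\mathcal B$ and the image of $s$.

\begin{lemma}\label{lem:positive}
If $m(X)\geq2g-1$ and $W$ is admissible, then
\[
\lambda_g(\Theta_e+\Theta_f)^{g+1}H^{d-2g-1}>0 .
\]
\end{lemma}

\begin{proof}
The geometric generic fibre of $J$ has endomorphism ring $\ZZ$. So the non-zero proper abelian subvarieties of its square are the identity components of the kernels of non-zero integral linear maps $J\times J\to J$. By (i), the multiples of $s=(s_e,s_f)$ are Zariski dense in $J\times_{Y^c}J$.

We evaluate \eqref{eq:gao}. The subscheme $\mathcal B=0$ contributes at least $2g+1$ by (ii). A subscheme of relative dimension $g$ has quotient isogenous to $J$, so it contributes at least $g+m(X)\geq2g$. The whole scheme contributes $2g$. Hence $\sigma=\theta_e+\theta_f$ has rank $2g$ on a non-empty Euclidean open set. In this set choose $y\in U$ at which $d\iota$ has rank at least $2g+1$. At $y$ write $\sigma=\sum_{j=1}^{2g}i\,\xi_j\wedge\overline\xi_j$, and let $V$ be the $2g$-dimensional span of the $\xi_j$.

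Suppose that $V_\phi\subset V$ for every $\phi$. Then every $v\in\ker\sigma$ is killed by the derivative of the period map. So $d\iota(v)$ is tangent both to a fibre of the universal family and to the Betti foliation, and is therefore zero. This makes the rank of $d\iota$ at most $2g$, a contradiction.

Thus a general $\phi$ satisfies $V_\phi\not\subset V$, and also $\dim V_\phi=g$ by Lemma \ref{lem:generic}. Then $\dim(V_\phi+V)\geq2g+1$, so some $g+1$ of the $\xi_j$ are independent modulo $V_\phi$. By \eqref{eq:strict}, the non-negative form $c_g\wedge\sigma^{g+1}\wedge\omega_H^{d-2g-1}$ is positive at $y$. Expand the power and apply Lemma \ref{lem:theta}(b) with $Z=Y$.
\end{proof}

\section{Test curves}

Throughout this section $m(X)\geq2g-1$. In particular $d\geq g+1$.

\subsection{Test curve $A$}
Consider the curve class on $Y$
\[
A=\lambda_gH^{d-g-1}.
\]
By Lemma \ref{lem:theta}(b) with $r=0$, it is non-negative on every effective divisor. It is zero on divisors lying over $\Delta_0$.

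\begin{proposition}\label{prop:A}
Let $\alpha\in\Eff(Y)$ satisfy $A\cdot\alpha=0$. Then $\alpha$ contains exactly one closed positive current, and this current is an effective $\RR$-divisor.
\end{proposition}

\begin{proof}
Put $\Omega=c_g\wedge\omega_H^{d-g-1}$. By Lemma \ref{lem:generic} and \eqref{eq:strict}, we have $\Omega\wedge i\xi\wedge\overline\xi>0$ for every non-zero covector $\xi$ at every point of $U$. So on each compact subset of $U$ the form $\Omega$ dominates a positive multiple of $\omega_H^{d-1}$.

Let $T$ be any closed positive current in $\alpha$; one exists by (C1). By (C3) it is a weak limit of effective $\RR$-divisors $Z_\nu$, whose classes then converge to $\alpha$. For a cut-off function $0\leq\chi\leq1$ with compact support in $U$, Lemma \ref{lem:theta}(b) gives
\[
0\leq\int\chi\,T\wedge\Omega=\lim_\nu\int_{Z_\nu}\chi\,\Omega\leq\lim_\nu A\cdot Z_\nu=0 .
\]
Hence $T$ vanishes on $U$. By (C2) it is an effective $\RR$-divisor supported on $Y\setminus U$, and each of its components has degree zero on $A$.

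For uniqueness it remains to show that the prime divisors of degree zero on $A$ have linearly independent classes. A relation among them may be taken with integer coefficients. It gives non-zero effective divisors $Z\equiv Z'$ without common components. After passing to a multiple, $\OO(Z)$ and $\OO(Z')$ have metrics with the same curvature form $\gamma$. Let $s,s'$ be their canonical sections. Then
\[
T'=\gamma+dd^c\log\bigl(|s|^2+|s'|^2\bigr)
\]
is locally $dd^c\log(|u|^2+|u'|^2)$ for suitable local equations $u,u'$ of $Z,Z'$. So $T'$ is a closed positive current in the class of $Z$, and it is smooth outside $Z\cap Z'$, which has codimension at least two. By the previous paragraph $T'$ is a divisor, so it is zero. This contradicts $Z\cdot H^{d-1}>0$.
\end{proof}

\begin{theorem}\label{thm:A}
Suppose $m(X)\geq2g-1$. Then the prime divisors of $X$ lying over $\Delta_0$ have linearly independent classes and span a face of $\Eff(X)$. Every effective combination of them is rigid.
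\end{theorem}

\begin{proof}
Let $D$ be an effective combination of these divisors. Then $A\cdot\pi^*D=0$, so $\pi^*D$ is the only closed positive current in its class. If $D'\equiv D$ is effective, then $\pi^*D'=\pi^*D$ and hence $D'=D$. This proves rigidity. Applied to the two sides of a linear relation, it also proves independence.

Now let $D\equiv\alpha+\alpha'$ with $\alpha,\alpha'$ pseudo-effective. Choose closed positive currents $T,T'$ in $\pi^*\alpha,\pi^*\alpha'$. Then $T+T'=\pi^*D$, so by (C2) the current $T$ is an effective divisor supported on $\pi^*D$. Thus $\alpha\equiv\pi_*T/\deg\pi$ is an effective combination of components of $D$. The same holds for $\alpha'$.
\end{proof}

\subsection{Test curves $B_a$}
Let $W=\langle e,f\rangle$ be admissible and put $S=\Theta_e+\Theta_f$. For $0\neq a\in W_\RR$ consider the numbers
\[
u_j=\lambda_g\,\Theta_a^{\,j}\,S^{g+1-j}H^{d-2g-1},\qquad 0\leq j\leq g+1 .
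\]
By Lemma \ref{lem:theta} they are non-negative and $u_{g+1}=0$. By Lemma \ref{lem:positive} we have $u_0>0$. Let $j\leq g$ be the largest index with $u_j>0$, and define the curve class
\[
B_a=\lambda_g\,\Theta_a^{\,j}\,S^{g-j}H^{d-2g-1}.
\]
By Lemma \ref{lem:theta}(b) it is non-negative on every prime divisor, and hence on $\Eff(Y)$. By the choice of $j$,
\[
B_a\cdot\Theta_a=u_{j+1}=0,\qquad B_a\cdot S=u_j>0 .
\]
So $b\mapsto B_a\cdot\Theta_b$ is a non-zero, non-negative quadratic form on the plane $W_\RR$ that vanishes at $a$. Therefore
\begin{equation}\label{eq:Ba}
B_a\cdot\Theta_b=\ell_a(b)^2
\end{equation}
for a linear form $\ell_a$ with kernel $\RR a$.

\subsection{The circular section}
As $\Theta_b$ is quadratic in $b$, there is a linear map $\Theta\colon\Sym^2W_\RR\to N^1(X)_\RR$ with $\Theta(b^2)=\Theta_b$. We regard elements of $\Sym^2W_\RR$ as quadratic forms on the dual plane.

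\begin{theorem}\label{thm:B}
Suppose $m(X)\geq2g-1$ and $W$ is admissible. Then $\Theta(q)$ is pseudo-effective if and only if $q$ is positive semidefinite. The cone $\Eff(X)$ has uncountably many extremal rays, the effective cone is not closed, and $X$ is not a Mori dream space.
\end{theorem}

\begin{proof}
A positive semidefinite $q$ is a sum of squares, so $\Theta(q)$ is pseudo-effective by Lemma \ref{lem:theta}(a). Conversely, if $\Theta(q)$ is pseudo-effective, then \eqref{eq:Ba} gives $q(\ell_a)=B_a\cdot\pi^*\Theta(q)\geq0$ for all $a$. Every linear form is a multiple of some $\ell_a$, so $q$ is positive semidefinite. In particular $\Theta$ is injective.

The cone $\Eff(X)$ is closed and contains no line. So each $\Theta_a$ is a positive combination of a finite set $R_a$ of extremal rays. The class $\pi_*B_a$ is non-negative on the cone and vanishes on $\Theta_a$, so it vanishes on every ray in $R_a$. If $R_a=R_b$, then $B_a\cdot\Theta_b=0$, and $a,b$ are proportional by \eqref{eq:Ba}. There are thus uncountably many different finite sets $R_a$, and so uncountably many extremal rays.

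The effective cone is generated by countably many classes, so it has at most countably many extremal rays and cannot equal $\Eff(X)$. Finally, the effective cone of a Mori dream space is polyhedral.
\end{proof}

\section{The cones of the strata}

\subsection{The number of moduli}
Let $X$ be a compactified stratum. Take a tangent vector $(v_1,\dots,v_n)\in\bigoplus T_{p_i}C$ to a fibre of $\PPP(\kappa)\to\Mg$. Differentiating the Abel--Jacobi map gives
\begin{equation}\label{eq:abel}
\sum_{i=1}^n k_i\,\phi(v_i)=0\qquad\text{for all }\phi\in H^0(K_C).
\end{equation}
By Riemann--Roch, the solutions form a space of dimension $h^0(p_1+\dots+p_n)-1$. The divisor $\sum p_i$ is special, so this is at most $n/2$ by Clifford's theorem. Hence
\begin{equation}\label{eq:moduli}
m(X)\geq2g-2+\lceil n/2\rceil\geq2g-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:horizontal}]
By \eqref{eq:moduli}, Theorem \ref{thm:A} applies. At a general point of a component of $D_h$ the curve has one node, and the only poles of the differential are simple poles at that node. By the residue theorem the node is non-separating. So the components of $D_h$ are among the generators of the simplicial face of Theorem \ref{thm:A}.
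\end{proof}

\subsection{Strata with at least three zeros}

\begin{lemma}\label{lem:admissible}
If $X$ is a compactified stratum with $n\geq3$, then every rank two sublattice $W\subset\Lambda$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $Ns_a=0$ with $N\geq 1$ and $a\neq0$. By Abel's theorem, every $(C,\omega)$ in the component has a relative cycle $\gamma$ with $\partial\gamma=N\sum a_ip_i$ and $\int_\gamma\omega=0$. The class of $\gamma$ in $H_1(C,\{p_1,\dots,p_n\};\ZZ)$ is non-zero. Relative periods are local coordinates on $\HH(\kappa)$, so a coordinate chart would be covered by countably many hyperplanes. This is impossible, which proves (i).

For $n\geq5$, condition (ii) follows from \eqref{eq:moduli} and the Torelli theorem. Let $n=3$ or $4$. Then $m(X)\geq2g$, so the general curve $C$ is not hyperelliptic. Along a component $F$ of a general fibre of $\iota$ the curve $C$ is constant. Tangent vectors to $F$ at a general point satisfy
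\[
\sum b_i\,\phi(v_i)=0\qquad\text{for all }\phi\in H^0(K_C)\text{ and }b\in W_\QQ+\QQ\kappa .
\]
The space $W_\QQ+\QQ\kappa$ has dimension three, so it contains a non-zero vector $b$ supported on any given set of $n-2$ indices. Since $n-2\leq2$ and $K_C$ is very ample, we get $v_i=0$ whenever $b_i\neq0$. So every set of $n-2$ indices contains an $i$ for which $v_i$ vanishes on the whole tangent space of $F$. At most $n-3$ indices remain, and $\dim F\leq n-3$. The image of $\iota$ therefore has dimension at least $(2g-2+n)-(n-3)=2g+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Take $e=(1,0,-1,0,\dots,0)$ and $f=(0,1,-1,0,\dots,0)$. Then $\Theta_{13}=\Theta_e$, $\Theta_{23}=\Theta_f$ and $\Theta_{12}=\Theta_{e-f}$. So $x\Theta_{12}+y\Theta_{13}+z\Theta_{23}=\Theta(q)$ with
\[
q=\begin{pmatrix}x+y&-x\\-x&x+z\end{pmatrix}.
\]
Its determinant is $xy+yz+zx$. When this is non-negative, $q$ is semidefinite. Its sign is then that of its trace against the positive definite matrix $\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$, which is $x+y+z$. Now apply Theorem \ref{thm:B}, using \eqref{eq:moduli} and Lemma \ref{lem:admissible}.
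\end{proof}

\subsection{Unlabelled zeros}
Let a group $G$ act on $X$ by permuting zeros of equal order, with at least three orbits on $\{1,\dots,n\}$. Then $W$ can be chosen to consist of $G$-invariant vectors, and the classes $\Theta(q)$ descend to $X/G$. The proof of Theorem \ref{thm:B} applies to $X/G$ with the pushforwards of the classes $B_a$. In particular, its conclusions hold for strata with unlabelled zeros whenever $\kappa$ has at least three distinct entries.

\subsection{Meromorphic and higher order differentials}
Let $k\geq1$ and $n\geq2$, and let $k_1,\dots,k_n$ be non-zero integers with sum $k(2g-2)$. Every component of the locus $\sum k_ip_i\sim kK_C$ in $\Mgn$ has dimension at least $2g-3+n$. Equation \eqref{eq:abel} still holds on the fibres over $\Mg$. The points impose at least two conditions on $|K_C|$ unless $n=2$ and they are hyperelliptic conjugates.

So the general fibre has dimension at most $n-2$, unless it contains all the conjugate pairs on a hyperelliptic curve. In that case $k_1=k_2$, and the component dominates the hyperelliptic locus. Either way the image in $\Mg$ has dimension at least $2g-1$.

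Theorem \ref{thm:A} therefore applies to every normal $\QQ$-factorial projective model of such a component that maps to $\Mgnb$. All its divisors over $\Delta_0$ are rigid and extremal. The question of which boundary divisors of meromorphic strata are extremal is also raised in \cite{CDGM}, and this answers it for the divisors over $\Delta_0$ when $g\geq2$.

\section{The range of the method}

The bound $2g-1$ in Theorem \ref{thm:A} is sharp. Double covers of elliptic curves have $2g-2$ moduli. Take a smooth projective model of their parameter space that maps to both $\Mgb$ and the $j$-line. The fibre over $j=\infty$ lies over $\Delta_0$ and moves in a pencil.

The classes $B_a$ require $d\geq2g+1$, so our argument does not decide whether $\Eff(X)$ is polyhedral for strata with one or two zeros. Nor does it decide this for $\Eff(\Mgb)$, where the Jacobian has no non-torsion sections. It would be interesting to settle these cases, and to determine the full faces of $\Eff(X)$ that the classes $B_a$ cut out.

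\end{document}
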